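# The stability manifold of a toric Calabi–Yau threefold need not be contractible

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a projective crepant resolution of $\mathbb C^3/(\mathbb Z_4\times\mathbb Z_4)$. We show that the principal component of the space of stability conditions on $X$ has infinite-dimensional homology modulo $3$, so it is not contractible. The same holds for infinitely many other toric Calabi–Yau threefolds. The proof studies the stability conditions invariant under a symmetry of order three of the quiver, and then applies Smith theory.

## 1. Introduction

### 1.1. Background

The stability conditions on a triangulated category $\mathcal D$ form a complex manifold $\operatorname{Stab}(\mathcal D)$ [Br1]. Bridgeland asked whether such manifolds are contractible [Br4], and a positive answer was long expected [QW].

Local Calabi–Yau threefolds have been a main testing ground. Their categories are described by quivers with potential, which single out a principal component. This component is simply connected for local $\mathbb P^2$ [BaM], and contractible for Dynkin quivers [QW] and for the finite-type categories attached to flops [AW]. For threefolds with compact divisors the whole component is hard to describe. Del Monte–Longhi [DL] and Xiong [Xi] found, for local $\mathbb P^1\times\mathbb P^1$, that the locus fixed by a quiver symmetry is much more accessible.

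We use such a fixed locus to answer the contractibility question for toric Calabi–Yau threefolds. The answer is negative, already for abelian quotient singularities.

### 1.2. Results

For a finite subgroup $G\subset \mathrm{SL}_3(\mathbb C)$, let $\mathcal D_G$ be the bounded derived category of $G$-equivariant coherent sheaves on $\mathbb C^3$ with cohomology supported at the origin. Let $\operatorname{Stab}^\dagger(\mathcal D_G)$ be the component containing the stability conditions with the standard heart. If $G$ is abelian, every projective crepant resolution $X\to\mathbb C^3/G$ is a toric Calabi–Yau threefold, and $\mathcal D_G$ is equivalent to the category $D^b_0(X)$ of complexes supported on the central fibre [BKR, CI].

From now on we fix
$$G=\{\operatorname{diag}(t_1,t_2,t_3): t_i^4=t_1t_2t_3=1\}\cong\mathbb Z_4\times\mathbb Z_4 .$$

**Theorem 1.1** (= Theorem 6.3). *Let $G'\subset\mathrm{SL}_3(\mathbb C)$ be a diagonal group containing $G$ with index $3^k$, $k\ge0$. Then $H_*(\operatorname{Stab}^\dagger(\mathcal D_{G'});\mathbb F_3)$ is infinite-dimensional. In particular $\operatorname{Stab}^\dagger(\mathcal D_{G'})$ is not contractible, nor even homotopy equivalent to a finite complex.*

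Let $\rho$ be the cyclic permutation of the coordinates, and put $\Delta=G\rtimes\langle\rho\rangle$. This is the group usually called $\Delta(48)$. Let $\mathcal F$ be the component of the fixed locus $\operatorname{Stab}(\mathcal D_G)^\rho$ containing the invariant stability conditions with the standard heart. Theorem 1.1 is deduced from the following result.

**Theorem 1.2** (= Theorem 6.2). *Let $Y$ be $\mathcal F$ or $\operatorname{Stab}^\dagger(\mathcal D_\Delta)$. For every field $k$, the space $H_1(Y;k)\oplus H_2(Y;k)$ is infinite-dimensional.*

We have no description of these manifolds, so we need a constraint that holds on a whole component.

**Theorem 1.3** (= Theorem 5.2). *Let $\mathcal D$ be a $3$-Calabi–Yau category and $\gamma$ a primitive class in the kernel of its Euler form. If some stability condition has a stable object of class $\gamma$, then every stability condition in the same component has a semistable object of class $\gamma$.*

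We find four such classes for $\Delta$ whose sum is zero. Their central charges never vanish, so they give a map from $Y$ to a hyperplane complement. We then construct three commuting autoequivalences, one from spherical twists and two from line bundles. Their winding numbers in the hyperplane complement are incompatible with finite-dimensional $H_1$ and $H_2$.

We do not decide whether these components are simply connected, and Theorem 1.1 does not locate the degree of the homology. The method says nothing about contractibility for local del Pezzo surfaces.

### 1.3. Relation with [Xi] and related works

The invariant locus of [Xi] covers a hyperplane complement. Bridgeland–Del Monte–Giovenzana [BDG] explained this by inducing stability conditions from the conifold. We use the same induction, due to [Po, MMS, De]. Our simultaneous tilts at an orbit of simple objects follow [Br2, Lemma 5.5] and [Xi, Lemma 6.1].

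The general expectation of contractibility has recently failed in other settings. Nordskova [No] and Ouchi–Yoshida [OY] found projective varieties with disconnected stability manifolds. The paper [HR] relates stability manifolds of small resolutions of projective threefolds to the arrangements given by the exceptional curve classes. Chen–Huang–Qiu–Yu [CHQY1, CHQY2] obtained non-aspherical components from strata of differentials, including components for $3$-Calabi–Yau categories of marked surfaces. Smith theory already appears in [CHQY2]. In the positive direction, contractibility for K3 categories is announced in [FLL]. To our knowledge, no toric Calabi–Yau threefold or threefold quotient singularity was previously known to have a non-contractible principal component.

Theorem 1.3 is predicted by the wall-crossing formulas of [Jo, KS]. Our proof is local at a wall and needs no moduli stacks of Bridgeland semistable objects. Lemma 2.2 is a version of Li's convexity theorem [Li].

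Two further sources motivated the example but are not used in the proofs. The toric diagram of $\mathbb C^3/G$ carries the classical non-regular triangulation [DRS]. In physics, the $\mathbb Z_3$-twisted compactification of the associated field theory has four neutral hypermultiplets in the fundamental representation of $\mathrm{SU}(4)$ [Za, ALLM], and our four classes follow this pattern.

## Notation and Conventions

All categories are $\mathbb C$-linear. Triangulated categories have finite-dimensional total Hom spaces and free Grothendieck groups of finite rank. Such a category is *$3$-Calabi–Yau* if $[3]$ is a Serre functor. Its Euler form $\chi$ is then skew.

A heart $\mathcal H$ is *algebraic* if it has finite length and finitely many simple objects. We write $\mathcal U(\mathcal H)$ for the set of stability conditions with heart $\mathcal H$. An autoequivalence $g$ acts by $g(Z,\mathcal P)=(Z\circ g^{-1},g\mathcal P)$. This action depends only on the effect of $g$ on isomorphism classes of objects.

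For a real additive function $\theta$ on an abelian category, a nonzero object $E$ is *$\theta$-stable* if $\theta(E)=0$ and $\theta(A)>0$ for all $0\ne A\subsetneq E$.

## 2. Preliminaries

### 2.1. Stability conditions

Stability conditions are required to have the support property on the full Grothendieck group: $\|[E]\|\le C|Z(E)|$ for all semistable $E$. We write $m_\sigma$ for the mass, and use the following standard facts [Br1, Br3, BaM, Ba].

* The constant $C$ can be chosen locally uniformly. The open ball of radius $1/C$ about $Z$ lifts homeomorphically to a neighbourhood of $\sigma$.
* The mass functions of two stability conditions in one component agree up to a bounded factor.
* For a fixed object, stability is an open condition and semistability is a closed one.

The next lemma is well known.

**Lemma 2.1.** *Let $\tau=(Z,\mathcal P)$ and $0\ne E\in\mathcal P(\phi)$. For $\tau'=(Z',\mathcal P')$ close enough to $\tau$, the object $E$ is $\tau'$-stable if and only if it is $\theta'$-stable in $\mathcal P(\phi)$, where $\theta'=-\operatorname{Im}\big(Z'(\,\cdot\,)/Z'(E)\big)$.*

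*Proof.* Exact sequences in $\mathcal P(\phi)$ are exact in $\mathcal P'(\phi-\frac12,\phi+\frac12]$. This gives "only if".

Conversely, suppose $\tau_n\to\tau$ and $E$ is $\theta_n$-stable but not $\tau_n$-stable. Let $A_n$ be a $\tau_n$-stable subobject of the first Harder–Narasimhan factor of $E$. The classes $[A_n]$ are bounded, so we may assume they are constant. Then $Z(A_n)$ has phase $\phi$. For large $n$, $A_n$ is a proper subobject of $E$ in $\mathcal P(\phi-\frac12,\phi+\frac12]$, and hence in $\mathcal P(\phi)$. But $\theta_n(A_n)\le0$, a contradiction. ∎

**Lemma 2.2.** *Let $\sigma_j=(-f_j+i\theta,\mathcal P_j)$, $j=0,1$, have the same imaginary part $\theta$ and the same heart $\mathcal B=\mathcal P_j(0,1]$. Suppose $\mathcal H=\mathcal P_0(\frac12,\frac32]$ is algebraic. Then the segment between their central charges lifts to a path from $\sigma_0$ to $\sigma_1$.*

*Proof.* First, the heart is constant along any path with constant imaginary part. To see this, let $\mathcal P,\mathcal P'$ be nearby slicings on the path and $E\in\mathcal P(0,1]$. The part of $E$ of $\mathcal P'$-phase $>1$ still lies in $\mathcal P(0,1]$. If nonzero, it would have both $\theta<0$ and $\theta\geq0$. Likewise the part of $\mathcal P'$-phase $\le0$ lies in $\mathcal P(0,1)$, and if nonzero would have both $\theta\le0$ and $\theta>0$. So $E\in\mathcal P'(0,1]$.

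Next, the simple objects of $\mathcal H$ lie in $\mathcal P_1(0,2]$ and receive no maps from $\mathcal P_1(2)=\mathcal P_0(2)$. Hence $\mathcal H\subset\mathcal P_1(\epsilon,2-\epsilon]$ for some $0<\epsilon<\frac12$. Taking orthogonals gives
$$\mathcal P_1(1-\epsilon,1]\subset\mathcal P_0(\tfrac12,1],\qquad \mathcal P_1(0,\epsilon]\subset\mathcal P_0(0,\tfrac12].\tag{2.1}$$

Put $f_t=(1-t)f_0+tf_1$, and let $\sigma_t$ be the maximal lift of $Z_t=-f_t+i\theta$ starting at $\sigma_0$. Let $t>0$ and let $E\in\mathcal B$ be $\sigma_t$-semistable. Let $A$ be the subobject of $E$ with $\sigma_1$-phases $>1-\epsilon$, and $B$ the quotient with $\sigma_1$-phases $\le\epsilon$. By (2.1), $f_0(A)\ge0\ge f_0(B)$. Semistability then gives
$$tf_1(A)\le f_t(A)\le|Z_t(E)|,\qquad -tf_1(B)\le -f_t(B)\le|Z_t(E)| .$$
Therefore
$$m_{\sigma_1}(E)\le f_1(A)-f_1(B)+\frac{\theta(E)}{\sin\pi\epsilon}\le\Big(\frac2t+\frac1{\sin\pi\epsilon}\Big)|Z_t(E)|.$$
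Since $\|[E]\|\le Cm_{\sigma_1}(E)$, the support constant of $\sigma_t$ is bounded away from $t=0$. So the lift extends to $t=1$. There it has the heart and the central charge of $\sigma_1$. ∎

### 2.2. Finite group actions

**Proposition 2.3.** *Let $G\lhd G'\subset\mathrm{SL}_3(\mathbb C)$ with $G'/G$ finite abelian, and let $H=\operatorname{Hom}(G'/G,\mathbb C^*)$ act on $\mathcal D_{G'}$ by tensor product. The map*
$$\iota(Z,\mathcal P)=(Z\circ\operatorname{Res},\ \operatorname{Res}^{-1}\mathcal P)$$
*identifies the component of $\operatorname{Stab}^\dagger(\mathcal D_G)^{G'/G}$ containing the invariant stability conditions with standard heart with a component of $\operatorname{Stab}^\dagger(\mathcal D_{G'})^H$.*

*Proof.* For locally finite stability conditions, $\iota$ is a bijection between the two fixed loci [De, Lemma 2.23]. Up to scaling, its inverse is defined in the same way by $\operatorname{Ind}$. Both maps are continuous, since they do not increase the distance of [Br1, Proposition 8.1], and both preserve standard hearts.

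It remains to check the support property. On a principal component, the total dimension of the cohomology of an object is at most a constant times its mass. Indeed, this holds for the standard heart with $Z=i\dim$. The functors $\operatorname{Res}$ and $\operatorname{Ind}$ multiply dimensions by constants, so the bound passes to the induced stability conditions. It implies the support property. ∎

**Theorem 2.4** (Smith, Floyd). *Let a finite $p$-group act smoothly on a manifold $M$. If $H_*(M;\mathbb F_p)$ is finite-dimensional, so is the $\mathbb F_p$-homology of the fixed locus.*

This is [Bro, Theorem VII.10.5] applied to an equivariant triangulation [Il].

## 3. Quiver symmetry and autoequivalences

### 3.1. Quiver

Write $\mathcal D=\mathcal D_G$. Its standard heart $\mathcal A$ consists of the finite-dimensional nilpotent $\mathbb C[x,y,z]$-modules graded by
$$\widehat G=(\mathbb Z/4)^3/\langle(1,1,1)\rangle,$$
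where $x,y,z$ have degrees $e_1,e_2,e_3$. The quiver has vertices $w\in\widehat G$, with simple modules $C_w$, and arrows $w\to w+e_i$. If $E$ has dimension vector $n$, the Koszul complex gives
$$\chi(C_w,E)=\sum_i n(w-e_i)-\sum_i n(w+e_i).\tag{3.1}$$

The symmetry $\rho$ sends $e_i$ to $e_{i+1}$. It has six orbits on $\widehat G$:
$$o=[0],\quad a=[e_1],\quad b=[2e_1],\quad c=[-e_1],\quad p=[e_1-e_2],\quad q=[e_2-e_1].$$
These form a basis of $\overline K=K_0(\mathcal D)/(1-\rho)$. Invariant central charges factor through $\overline K$, and so does $\operatorname{Ind}\colon K_0(\mathcal D)\to K_0(\mathcal D_\Delta)$. The regular representation has class $\delta=o+3(a+b+c+p+q)$.

Define five modules $M_j$, each generated over $\mathbb C[x]$ by an element $g_j$, with $y=z=0$.

| Module | Degree of $g_j$ | Length | Orbits of the degrees of $g_j,xg_j,\dots$ |
|---|---|---|---|
| $M_0$ | $e_2-e_3$ | 2 | $p,\ b$ |
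| $M_1$ | $e_3-e_2$ | 2 | $q,\ b$ |
| $M_2$ | $e_1-e_2$ | 4 | $p,\ p,\ a,\ c$ |
| $M_3$ | $0$ | 4 | $o,\ a,\ b,\ c$ |
| $M_4$ | $e_1-e_3$ | 4 | $q,\ q,\ a,\ c$ |

Each vertex occurs exactly once in the table. We define classes in $\overline K$ by
$$\begin{aligned}
\gamma_0&=-[M_0]=-b-p, &\gamma_2&=[M_1]+[M_2]=a+b+c+2p+q,\\
\gamma_1&=[M_1]=b+q, &\gamma_3&=-[M_0]-[M_4]=-a-b-c-p-2q.
\end{aligned}$$
The classes $\delta,\gamma_1,\gamma_2,\gamma_3$ are linearly independent, and
$$\gamma_0+\gamma_1+\gamma_2+\gamma_3=0.\tag{3.2}$$

A *row* is the dimension vector equal to $1$ on a coset of $\langle e_1\rangle$ and to $0$ elsewhere. The four rows are $[M_0]+[M_1]$, $[M_2]$, $[M_3]$ and $[M_4]$.

**Lemma 3.1.** *Rows lie in the kernel of the Euler form of $\mathcal D$, and each $\gamma_i$ is a rational combination of their images in $\overline K$. The classes $\operatorname{Ind}\gamma_i$ and $\operatorname{Ind}\delta$ are primitive and lie in the kernel of the Euler form of $\mathcal D_\Delta$.*

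*Proof.* A row $n$ satisfies $n(w+e_1)=n(w-e_1)$ and $n(w\pm e_2)=n(w\mp e_3)$, so (3.1) vanishes. The differences $\gamma_1-\gamma_0$, $\gamma_2-\gamma_1$ and $\gamma_0-\gamma_3$ are images of rows, and $4\gamma_i=\sum_j(\gamma_i-\gamma_j)$ by (3.2). The class $\delta$ is the sum of the rows. By adjunction, $\operatorname{Ind}$ preserves kernels of Euler forms.

Finally, $\operatorname{Ind}b$ is an irreducible representation of $\Delta$, and it has coefficient $\pm1$ in $\operatorname{Ind}\gamma_i$. The trivial representation has coefficient $1$ in $\operatorname{Ind}\delta$. ∎

### 3.2. Stable modules

For $(\lambda,\mu)\ne(0,0)$ we define a module $F_{\lambda,\mu}$ on the graded vector space $\bigoplus M_j$. As a $\mathbb C[x]$-module it has relations
$$x^2g_0=0,\qquad x^2g_1=\mu g_0,\qquad x^4g_2=x^4g_3=x^4g_4=0 .$$
The operators $y,z$ are $\mathbb C[x]$-linear, with
$$zg_4=xg_3,\qquad zg_3=x^2g_2,\qquad zg_2=xg_1,\qquad yg_4=\lambda xg_0,$$
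and all their other values on generators are zero. These formulas are homogeneous. They are well defined because $x^4$ acts by zero, and they give $yz=zy=0$.

**Lemma 3.2.**

1. *Each of $-\gamma_0,\gamma_1,\gamma_2,-\gamma_3,\delta$ is the class of a module $E$ with $\rho E\not\cong E$ which is stable for some element of $\operatorname{Hom}(\overline K,\mathbb R)$.*
2. *There is $\theta\in\operatorname{Hom}(\overline K,\mathbb Z)$ with $\theta(\delta)=0$ and $\theta(\gamma_1),\theta(\gamma_2),\theta(\gamma_3)>0$ for which every $F_{\lambda,\mu}$ is stable. We may take it generic, in the sense that $\sum_{w\in I}\theta(C_w)\neq0$ for all $\emptyset\ne I\subsetneq\widehat G$.*

*Proof.* Let $\theta_0$ take the values $-3,1,1,1,-1,-1$ on $o,a,b,c,p,q$. The table shows that each $M_j$ is $\theta_0$-stable. So $F_{\lambda,\mu}$ is $\theta_0$-semistable with stable factors $M_0,\dots,M_4$.

A submodule with $\theta_0=0$ is therefore a sum of some of the spaces $M_j$. If it contains $M_j$ with $j\ge2$, it contains $M_{j-1}$. If it contains $M_4$, it is everything, because $(\lambda,\mu)\neq(0,0)$. So a proper such submodule has class in
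$$\{0,\gamma_1,\gamma_2,\gamma_3+\delta\}+\{0,-\gamma_0\}.$$
Choose $\eta$ with $\eta(\delta)=0$ and $\eta(\gamma_i)=1$ for $i=1,2,3$. Then $\eta(-\gamma_0)=3$, so every $F_{\lambda,\mu}$ is $(\theta_0+\epsilon\eta)$-stable for small $\epsilon>0$. This is an open condition in $\delta^\perp$. The coefficient of $o$ shows that no subset $I$ as in (2) has class proportional to $\delta$. Perturbing and rescaling gives (2).

For (1), take $M_0$, $M_1$, $F_{1,1}$, and the two extensions
$$0\to M_1\to E\to M_2\to0,\qquad 0\to M_0\to E'\to M_4\to0$$
given by $zg_2=xg_1$ and $yg_4=xg_0$. Each extension is stable for a perturbation of $\theta_0$ that vanishes on it and is positive on the displayed submodule. In all five modules $x$ has larger rank than $y$, so none is fixed by $\rho$. ∎

### 3.3. A spherical twist

Put $S_j=\rho^jM_0$ for $j=0,1,2$.

**Lemma 3.3.** *The objects $S_0,S_1,S_2$ are spherical and mutually orthogonal.*

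*Proof.* They are bricks supported on disjoint sets of vertices. By Serre duality and symmetry, it suffices to show that $\operatorname{Ext}^1(S_0,E)=0$ for $E=\bigoplus S_j$. Resolve $S_0$ by the Koszul complex of $(x^2,y,z)$, and put $w=e_2-e_3$. The $1$-cochains are
$$E_{w+2e_1}\oplus E_{w+e_2}\oplus E_{w+e_3}.$$
The three degrees lie in the orbits $q,p,a$, so only the middle summand is nonzero. It is spanned by the generator of $S_2$. Since $z$ does not kill this generator, it is not a cocycle. ∎

The spherical twists [ST] at the $S_j$ commute, and we put
$$T=\operatorname{Tw}_{S_0}\operatorname{Tw}_{S_1}\operatorname{Tw}_{S_2}.$$
On objects, $T$ commutes with $\rho$. It acts trivially on $\overline K$, because $\sum[S_j]$ lies in the kernel of the Euler form by Lemma 3.1.

On $\mathcal D_\Delta$ we write $T$ for the twist at the spherical object $\operatorname{Ind}S_0$. It acts trivially on $K_0(\mathcal D_\Delta)$. Adjunction gives $\operatorname{Res}(TE)\cong T(\operatorname{Res}E)$.

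### 3.4. Line bundles

Fix $\theta$ as in Lemma 3.2(2). Let $X$ be the moduli space of $\theta$-stable $G$-constellations, that is, graded modules of dimension vector $(1,\dots,1)$, not necessarily nilpotent. Let $\mathcal R_w$ be the tautological line bundles, normalised by $\mathcal R_0=\mathcal O$. By [BKR] and [CI, §2], $X$ is a projective toric crepant resolution of $\mathbb C^3/G$, and
$$E\longmapsto\bigoplus_w\mathbf R\Gamma(\mathcal R_w\otimes E)$$
is a derived equivalence. It identifies $D^b_0(X)$ with $\mathcal D$ and sends skyscraper sheaves to $\theta$-stable modules.

For $\eta\in\operatorname{Hom}(\overline K,\mathbb Z)$ with $\eta(\delta)=0$, put $L_\eta=\bigotimes\mathcal R_w^{\otimes\eta(C_w)}$. The bundle $L_\theta$ is the ample bundle of the GIT construction.

Since $\theta$ is invariant, $\langle\rho\rangle$ acts on $X$ and on its normalised universal family. The three compact divisors $D_1,D_2,D_3$ correspond to the permutations of $\frac14(2,1,1)$, so $\rho$ permutes them cyclically. Put $D=D_1+D_2+D_3$.

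The bundles $L_\eta$ and $\mathcal O(D)$ are $\langle\rho\rangle$-linearised. Tensoring by a linearised bundle $L$ gives autoequivalences of $\mathcal D$ and $\mathcal D_\Delta$, both denoted $L$. They commute with $\rho$, $\operatorname{Res}$ and $\operatorname{Ind}$, and they fix $\delta$.

Define vectors, with entries indexed by $i=0,\dots,3$, by
$$v^0=(1,-1,0,0),\qquad v^1=(0,1,-1,0),\qquad v^2=(0,0,1,-1).$$

**Proposition 3.4.** *There are an integer $N>0$ and linearised line bundles $L_0,L_1,L_2$ such that:*

1. *$\theta(L_jE)=\theta(E)$ for all $E\in\mathcal D$;*
2. *$L_j\gamma_i=\gamma_i+Nv^j_i\,\delta$ in $\overline K$;*
3. *the actions of $T,L_1,L_2$ commute, both on $\operatorname{Stab}(\mathcal D)$ and on $\operatorname{Stab}(\mathcal D_\Delta)$.*

*Proof.* Each row is the dimension vector of a module $\mathbb C[x]/(x^4-1)$ with $y=z=0$. This module is supported away from the origin. The corresponding complex $E'$ on $X$ is therefore supported on a fibre of dimension at most one, disjoint from $D$. By Riemann–Roch, tensoring by $L$ adds $(L\cdot E')\delta$ to its dimension vector. Moreover $L_\eta\cdot E'=\eta(E')$ and $D\cdot E'=0$.

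The $\mathcal R_w$ generate $K_0(X)$, so the dimension vector of $E\otimes L$ depends only on that of $E$. By Lemma 3.1 we obtain
$$L_\eta\gamma_i=\gamma_i+\eta(\gamma_i)\delta,\qquad \mathcal O(D)\gamma_i=\gamma_i .$$

If $E\in D^b_0(X)$ has $2$-cycle $\sum m_kD_k$, Riemann–Roch and $\rho$-invariance give
$$\theta(LE)-\theta(E)=L_\theta\cdot L\cdot\sum m_kD_k=\tfrac13\Big(\sum m_k\Big)\,L_\theta\cdot L\cdot D .$$
Also $L_\theta\cdot D^2<0$, since $D$ cuts out a contracted curve on a general surface in a very ample multiple of $L_\theta$.

Choose rational $\eta_j$ with $\eta_j(\delta)=0$ and $\eta_j(\gamma_i)=v_i^j$. Choose $k_j\in\mathbb Q$ with $L_\theta\cdot(L_{\eta_j}+k_jD)\cdot D=0$. For sufficiently divisible $N$, the bundles $L_j=L_{N\eta_j}(Nk_jD)$ satisfy (1) and (2).

For (3), regard $\lambda,\mu$ as sections of $\mathcal O_{\mathbb P^1}(1)$. The modules $F_{\lambda,\mu}$ form a family over $\mathbb P^1$ whose graded pieces are $\mathcal O(1)$ in the degrees of $M_0$ and $\mathcal O$ in all other degrees. Let $h\colon\mathbb P^1\to X$ be its classifying map. Then $h_*\mathcal O(-1)$ corresponds to $M_0=S_0$.

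It follows that $L_jS_0$ corresponds to $h_*\mathcal O(d-1)$, where $d=\deg h^*L_j$. This object has class $[S_0]+d\delta$. For $j=1,2$ we have $v^j_0=0$, so $d=0$ by (2). Thus $L_1$ and $L_2$ fix $S_0,S_1,S_2$ and $\operatorname{Ind}S_0$. They therefore commute with the corresponding twists on objects. ∎

Wherever $Z(\delta)\ne0$, define
$$\zeta_i=-\frac{Z(\gamma_i)}{N\,Z(\delta)},\qquad i=0,\dots,3,$$
on $\operatorname{Stab}(\mathcal D)^\rho$. Define $\zeta_i$ on $\operatorname{Stab}(\mathcal D_\Delta)$ in the same way, using the induced classes. In both cases
$$\sum_i\zeta_i=0,\qquad\zeta_i\circ T=\zeta_i,\qquad\zeta_i\circ L_j=\zeta_i+v^j_i.\tag{3.3}$$
The map $\iota$ of Proposition 2.3 preserves the $\zeta_i$ and commutes with $T$ and the $L_j$.

## 4. Simple tilts and paths

### 4.1. The twist

Let $\mathcal H$ be a $\rho$-invariant algebraic heart in $\mathcal D$. Let $\mathbf B=\{B_0,B_1,B_2\}$ be an orbit of simple objects with $\operatorname{Ext}^1(B_j,B_k)=0$ for all $j,k$. These objects are spherical and mutually orthogonal. Consider the tilts
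$$\mathcal H^+=\langle\mathbf B[1],{}^\perp\mathbf B\rangle,\qquad\mathcal H^-=\langle\mathbf B^\perp,\mathbf B[-1]\rangle .$$
By [KQ, Proposition 5.4], applied three times, both are algebraic. Their simple objects are the $B_j[\pm1]$ together with the universal extensions
$$0\to\bigoplus_jB_j\otimes\operatorname{Ext}^1(E,B_j)^*\to E^+\to E\to0,$$
$$0\to E\to E^-\to\bigoplus_jB_j\otimes\operatorname{Ext}^1(B_j,E)\to0,$$
where $E$ runs over the other simple objects of $\mathcal H$.

**Lemma 4.1.**

1. *The product of the twists at the $B_j$ sends $\mathcal H^+$ to $\mathcal H^-$.*
2. *Fix invariant central charges in the open upper half-plane for the simple objects outside $\mathbf B$, and put $Z_\phi(B_j)=re^{i\pi\phi}$ with $r>0$ small. Take the hearts $\mathcal H^+,\mathcal H,\mathcal H^-$ for $\phi$ in $[-\frac12,0]$, $(0,1]$, $(1,\frac32]$ respectively. This defines a continuous path of invariant stability conditions.*

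*Proof.* (1) Serre duality and the first extension give
$$\operatorname{Hom}^\bullet(B_j,E^+)=\operatorname{Ext}^1(E,B_j)^*\oplus\operatorname{Ext}^1(B_j,E)[-1].$$
So the product of the twists sends $E^+$ to $E^-$. It sends $B_j[1]$ to $B_j[-1]$.

(2) For small $r$, all $Z_\phi(E^\pm)$ lie in the open upper half-plane, so we obtain stability conditions. Continuity is in question only at $\phi=0,1$. At $\phi=1$ the category $\mathcal P(1)$ is generated by $\mathbf B$, so each $E^-$ lies in $\mathcal P(0,1)$. The deformation with $\phi$ slightly larger than $1$ thus has all simple objects of $\mathcal H^-$ in its heart, and so has heart $\mathcal H^-$. The same argument for $\mathcal H^+$ and $\mathbf B[1]$ treats $\phi=0$. ∎

**Proposition 4.2.** *There is a path in $\mathcal F$ from some $\sigma$ to $T\sigma$ along which $\zeta_0$ winds once positively about $0$ in the punctured unit disc, while each of $\zeta_1,\zeta_2,\zeta_3$ stays in a disc disjoint from $\mathbb Z$.*

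*Proof.* There are no arrows between the vertices in the orbit $b$. Let $\mathcal A'=\mathcal A^+$ be the tilt at that orbit. Lemma 4.1(2) shows that $\mathcal U(\mathcal A')^\rho\subset\mathcal F$. The only arrow from $e_2-e_3$ to the orbit $b$ is $x$, so $C_{e_2-e_3}^+=M_0$. Hence $S_0,S_1,S_2$ are simple in $\mathcal A'$.

Now apply Lemma 4.1 to $\mathcal A'$ and $\{S_j\}$. Since $T$ acts trivially on $\overline K$, the path ends at the image under $T$ of its starting point.

The limit $Z_*$ of $Z_\phi$ as $r\to0$ can be chosen freely in an open subset of $\gamma_0^\perp$. For each $i=1,2,3$, the classes $\gamma_0,\gamma_i,\delta$ are independent. So we may arrange that $Z_*(\delta)\ne0$ and $\zeta_i(Z_*)\notin\mathbb Z$ for these $i$. Since $\zeta_0=re^{i\pi\phi}/(NZ_\phi(\delta))$, any sufficiently small $r$ works. ∎

### 4.2. The line bundles

**Proposition 4.3.** *For $j=0,1,2$ there is a path $\sigma_t$ in $\mathcal F$, $t\in[0,1]$, from some $\sigma$ to $L_j\sigma$, such that $\zeta_i(\sigma_t)=\zeta_i(\sigma)+tv^j_i$ for all $i$, and $\operatorname{Im}\zeta_i>0$ for $i=1,2,3$.*

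*Proof.* Rotate $(\theta+i\dim,\mathcal A)$ by a quarter turn to obtain $\sigma=(Z,\mathcal P)\in\mathcal F$ with
$$Z=-\dim+i\theta,\qquad\mathcal P(\tfrac12,\tfrac32]=\mathcal A .$$
The skyscraper sheaves $\mathcal O_s$ on the central fibre are stable of phase $1$ for both $\sigma$ and $L_j\sigma$. By Proposition 3.4(1), both have imaginary part $\theta$. We show that their hearts $\mathcal B$ and $\mathcal B'$ coincide, following [Br3, Lemma 10.1] and [BaM, Lemma 3.2].

Let $E\in\mathcal B$ be stable and not a skyscraper sheaf. Stability and Serre duality give $\operatorname{Hom}^k(E,\mathcal O_s)=0$ for all $s\in X$ unless $0\le k\le2$. By [BrM, Proposition 5.4], $E$ is a complex of vector bundles in degrees $-2,-1,0$. The sheaf $H^{-2}(E)$ is both torsion and torsion-free, so it vanishes. If $E$ has phase $1$, then also $\operatorname{Hom}(E,\mathcal O_s)=0$. In that case $E[-1]$ is a sheaf of homological dimension one, and so has two-dimensional support.

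It follows that $\mathcal B$ is the tilt of $\operatorname{Coh}_0X$ at the torsion pair
$$\mathcal T=\mathcal B\cap\operatorname{Coh}_0X,\qquad\mathcal Q=\mathcal B[-1]\cap\operatorname{Coh}_0X .$$
In the same way, $\mathcal B'$ gives a torsion pair $(\mathcal T',\mathcal Q')$.

Let $E\in\mathcal T\cap\mathcal Q'$. Then $\theta(E)=0$, so $E\in\mathcal P(1)$. The $2$-cycle of $E$ is effective, while each stable factor other than a skyscraper sheaf contributes a strictly negative cycle. So $E$ is zero-dimensional. It therefore lies in $\mathcal T'$, and hence is zero. This gives $\mathcal T\subset\mathcal T'$, and by symmetry $\mathcal B=\mathcal B'$.

Lemma 2.2 now lifts the segment from $Z$ to $Z\circ L_j^{-1}$. The lift is $\rho$-invariant by uniqueness of path lifting. The formula for $\zeta_i$ follows from Proposition 3.4(2), and $\operatorname{Im}\zeta_i=\theta(\gamma_i)/(16N)$. ∎

By Propositions 4.2 and 4.3, the autoequivalences $T,L_0,L_1,L_2$ preserve $\mathcal F$. Applying $\iota$ to the paths shows that they also preserve $\operatorname{Stab}^\dagger(\mathcal D_\Delta)$.

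## 5. Semistable objects

### 5.1. Classes in the kernel of the Euler form

**Lemma 5.1.** *Let $\mathcal C$ be an abelian category of finite length, with $m$ simple objects and finite-dimensional $\operatorname{Hom}$ and $\operatorname{Ext}^1$ spaces. Suppose that*
$$\kappa(A,B)=\dim\operatorname{Ext}^1(A,B)-\dim\operatorname{Hom}(A,B)$$
*is symmetric in $A$ and $B$. Fix $0\neq d\in\mathbb N^m$, and consider linear forms $\theta$ with $\theta(d)=0$ and $\theta(d')\ne0$ for $0<d'<d$. Then the existence of a $\theta$-stable object of class $d$ does not depend on $\theta$.*

*Proof.* Put $n=|d|$. The objects of Loewy length at most $n$ form the module category of a finite-dimensional algebra $\Lambda$ [Ga, §8.2]. If $A$ and $B$ have total length at most $n$, their extensions in $\mathcal C$ and over $\Lambda$ agree.

We use the motivic Hall algebra of $\Lambda$-modules with rational coefficients [Jo, Br5], modulo the ideal of degrees $d'\not\le d$. In this quotient, elements of positive degree are nilpotent. Let $I$ be the linear map that takes the component of degree $d$ and returns the virtual Poincaré function of the underlying stack, an element of $\mathbb Q(\mathbb L^{1/2})$.

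Given two families of modules of total class $d$, stratify the product of their bases by the dimensions of $\operatorname{Hom}$ and $\operatorname{Ext}^1$. Over a stratum, the stack of extensions has fibres $[\operatorname{Ext}^1/\operatorname{Hom}]$. Its class is therefore $\mathbb L^\kappa$ times that of the stratum. Symmetry of $\kappa$ gives
$$I(f*g)=I(g*f).$$

For the slope $\nu(d')=-\theta(d')/|d'|$, the Harder–Narasimhan identity [Re, Br5] writes the stack of all modules as an ordered product $1_\Lambda=\prod_\nu1_\nu$ of stacks of semistable modules. As $I$ kills commutators, the Baker–Campbell–Hausdorff formula gives
$$I(\log1_\Lambda)=\sum_\nu I(\log1_\nu).$$
Only $\nu=0$ contributes, and $d$ is the only nonzero degree $\le d$ of that slope. So the right side is the virtual Poincaré function of the stack of $\theta$-stable modules of class $d$. It vanishes exactly when that stack is empty. The left side does not depend on $\theta$. ∎

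**Theorem 5.2.** *Let $\Sigma$ be a component of the stability manifold of a $3$-Calabi–Yau category, and let $\gamma$ be a primitive class with $\chi(\gamma,-)=0$. Suppose some point of $\Sigma$ has a stable object of class $\gamma$. Then every point of $\Sigma$ has a semistable object of class $\gamma$. In particular $Z(\gamma)\ne0$ on $\Sigma$.*

*Proof.* The set $\Omega=\{Z(\gamma)\ne0\}\subset\Sigma$ is the complement of a complex hypersurface, so it is connected and dense. Let $U\subset\Omega$ be a small coordinate ball.

By the support property, only finitely many classes $\alpha$ occur as stable factors of strictly semistable objects of class $\gamma$ at points of $U$. None is proportional to $\gamma$, since $\gamma$ is primitive. The real hypersurfaces
$$W_\alpha=\{Z(\alpha)/Z(\gamma)\in\mathbb R\}$$
cut $U$ into finitely many chambers. In a chamber, semistable objects of class $\gamma$ are stable, so the set of such objects is constant. Call a chamber *occupied* if this set is nonempty.

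We claim that if one chamber is occupied, then all are. Each $W_\alpha$ depends only on the plane spanned by $\alpha$ and $\gamma$, and different planes give hypersurfaces meeting in codimension two. So it suffices to cross at a point $\tau=(Z,\mathcal P)$ that lies on exactly one hypersurface, with plane $V$. Let $\theta_\pm$ be the forms $-\operatorname{Im}(Z'(\,\cdot\,)/Z'(\gamma))$ on $V$ for $Z'$ on the two sides. They are well defined up to positive scalars, and have kernel $\mathbb R\gamma$.

Suppose $E$ is stable of class $\gamma$ on the positive side. Then $E\in\mathcal P(\phi)$ for some $\phi$. Let $\mathcal C\subset\mathcal P(\phi)$ be the Serre subcategory generated by the stable factors of $E$, and let $d$ record their multiplicities. Their classes lie in $V$, where $\chi$ vanishes. Serre duality and the vanishing of negative Ext groups give
$$\kappa(B,A)-\kappa(A,B)=\chi(A,B)=0\qquad(A,B\in\mathcal C).$$

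If $0<d'<d$, the corresponding class $\beta$ satisfies $0<Z(\beta)/Z(\gamma)<1$. So $\beta$ is not proportional to $\gamma$, and $\theta_\pm(d')\ne0$. By Lemma 2.1, $E$ is $\theta_+$-stable. Lemma 5.1 gives a $\theta_-$-stable object of class $d$ in $\mathcal C$. By Lemma 2.1 again, this object is stable on the negative side near $\tau$. This proves the claim.

If all chambers are occupied, every point of $U$ has a semistable object of class $\gamma$. The points of $\Omega$ having a neighbourhood with this property therefore form an open and closed subset. It is nonempty by hypothesis, so it is all of $\Omega$. Finally, the support property bounds $|Z(\gamma)|$ from below on $\Omega$, locally uniformly on $\Sigma$. Hence $\Omega=\Sigma$. ∎

### 5.2. The four classes

**Corollary 5.3.** *The functions $\zeta_0,\dots,\zeta_3$ are defined and nowhere zero on $\mathcal F$ and on $\operatorname{Stab}^\dagger(\mathcal D_\Delta)$.*

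*Proof.* Let $E$ be one of the modules of Lemma 3.2(1). It is stable for some $\sigma\in\mathcal U(\mathcal A)^\rho$. The restriction of $\operatorname{Ind}E$ is $E\oplus\rho E\oplus\rho^2E$. The summands are non-isomorphic stable objects of the same phase, and $\rho$ permutes them. So $\operatorname{Ind}E$ is $\iota(\sigma)$-stable.

By Lemma 3.1 and Theorem 5.2, the central charges of $\operatorname{Ind}\gamma_i$ and $\operatorname{Ind}\delta$ never vanish on $\operatorname{Stab}^\dagger(\mathcal D_\Delta)$. This component contains $\iota(\mathcal F)$. ∎

## 6. Space of invariant stability conditions

The following criterion is purely topological. It is modelled on the non-asphericity of generic hyperplane arrangements [Ha].

**Proposition 6.1.** *Let $Y$ be a connected manifold with continuous functions $\zeta_0,\dots,\zeta_3\colon Y\to\mathbb C^*$ and homeomorphisms $T,L_0,L_1,L_2$ satisfying (3.3). Suppose that $T,L_1,L_2$ commute, and that $Y$ contains paths with the properties stated in Propositions 4.2 and 4.3. Then $H_1(Y;k)\oplus H_2(Y;k)$ is infinite-dimensional for every field $k$.*

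*Proof.* Suppose it is finite-dimensional. Write $e(u)=\exp(2\pi iu)$.

*Step 1: logarithms.* Each $\zeta_i$ is translated by $\pm1$ by some $L_j$, so it takes values in $\mathbb C\setminus\mathbb Z$. The image of
$$(\zeta_i)_*\colon H_1(Y;\mathbb Z)\to H_1(\mathbb C\setminus\mathbb Z;\mathbb Z)\cong\mathbb Z[s^{\pm1}]$$
is stable under multiplication by $s^{\pm1}$. If nonzero, it is free abelian of infinite rank, and then $H_1(Y;k)$ is infinite-dimensional. So the image is zero. Hence there are continuous functions $u_i\colon Y\to\mathbb C$ with
$$e(u_i)=1-e(\zeta_i).$$

*Step 2: an equivariant map.* For $g\in\{T,L_1,L_2\}$, the difference $u_i\circ g-u_i$ is a constant integer, which we compute along the given path. For $T$ it is $1$ if $i=0$, and $0$ otherwise. For $L_1$ and $L_2$ it is always $0$. Indeed, $\zeta_0$ is constant along these paths, and the other $\zeta_i$ stay in the upper half-plane, where $1-e(\zeta)$ has a periodic logarithm.

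Put
$$\ell=(\ell_1,\ell_2,\ell_3)=\big(u_0-\zeta_0-u_1,\ \ \zeta_1+u_2-u_1,\ \ \zeta_1+\zeta_2+u_3-u_1\big).$$
Then $T,L_1,L_2$ translate $\ell$ by the three standard basis vectors of $\mathbb Z^3$. Since $\sum\zeta_i=0$, we have the telescoping identity
$$e(u_0)+e(\zeta_0+u_1)+e(\zeta_0+\zeta_1+u_2)+e(\zeta_0+\zeta_1+\zeta_2+u_3)=0 .$$
Dividing by the second term gives $1+e(\ell_1)+e(\ell_2)+e(\ell_3)=0$. So the $e(\ell_j)$ are never all positive real numbers, and we obtain a $\mathbb Z^3$-equivariant map
$$\operatorname{Re}\ell\colon Y\to\mathbb R^3\setminus\mathbb Z^3 .$$

*Step 3: the contradiction.* Let $R=k[\mathbb Z^3]$, a Laurent polynomial ring in three variables. Then $\operatorname{Ext}^3_R(k,R)=k$, and $\operatorname{Ext}^n_R(M,R)=0$ for $n<3$ whenever $M$ is finite-dimensional. Regard $C=C_*(Y;k)$ as a complex of $R$-modules. In the spectral sequence
$$E_2^{n,m}=\operatorname{Ext}_R^n(H_m(Y;k),R)\ \Longrightarrow\ \operatorname{Ext}_R^{n+m}(C,R),$$
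the terms $E_2^{1,1}$ and $E_2^{0,2}$ vanish. So the augmentation $C\to k$ induces an injection
$$k=\operatorname{Ext}^3_R(k,R)\longrightarrow\operatorname{Ext}^3_R(C,R).$$

By Step 2, the augmentation factors through $C'=C_*(\mathbb R^3\setminus\mathbb Z^3;k)$. The space $\mathbb R^3\setminus\mathbb Z^3$ deformation retracts equivariantly onto the $2$-skeleton of the dual cubical decomposition. So $C'$ is quasi-isomorphic to a complex of free $R$-modules in degrees $0,1,2$, and $\operatorname{Ext}^3_R(C',R)=0$. The injection is therefore zero, a contradiction. ∎

**Theorem 6.2.** *Let $Y$ be $\mathcal F$ or $\operatorname{Stab}^\dagger(\mathcal D_\Delta)$. For every field $k$, the space $H_1(Y;k)\oplus H_2(Y;k)$ is infinite-dimensional.*

*Proof.* Apply Proposition 6.1. The functions are given by Corollary 5.3 and the homeomorphisms by Proposition 3.4. The paths are those of Section 4, or their images under $\iota$. ∎

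**Theorem 6.3.** *Let $G'\subset\mathrm{SL}_3(\mathbb C)$ be a diagonal group containing $G$ with index $3^k$, $k\geq 0$. Then $H_*(\operatorname{Stab}^\dagger(\mathcal D_{G'});\mathbb F_3)$ is infinite-dimensional.*

*Proof.* The group $\langle\rho\rangle$ of order three acts holomorphically on $\operatorname{Stab}^\dagger(\mathcal D_G)$, and $\mathcal F$ is a component of its fixed locus. Theorems 6.2 and 2.4 give the result for $G'=G$.

In general, $G'/G$ fixes every simple object of $\mathcal A$, because $G'$ is abelian. It therefore acts trivially on central charges and on $\mathcal U(\mathcal A)$. Its fixed locus in $\operatorname{Stab}^\dagger(\mathcal D_G)$ is then nonempty, open and closed, so it is the whole component. By Proposition 2.3, $\operatorname{Stab}^\dagger(\mathcal D_G)$ is a component of the fixed locus of the $3$-group $\operatorname{Hom}(G'/G,\mathbb C^*)$ in $\operatorname{Stab}^\dagger(\mathcal D_{G'})$. A second application of Theorem 2.4 completes the proof. ∎
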